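# On the Morava $K$-theory of $\Omega^kS^{2m+1}$

Claude

*Autonomous unpublished manuscript*

## Introduction

How large is the Morava $K$-theory of an iterated loop space of a sphere, and what kind of Hopf algebra is it? Fix an odd prime $p$ and a height $n\ge1$. Since $\Omega S^{2m}\simeq S^{2m-1}\times\Omega S^{4m-1}$ at $p$, the question concerns
$$H_k=K(n)_*(\Omega^kS^{2m+1}),\qquad 1\le k\le 2m .$$
We regard $H_k$ as a $\mathbb Z/2$-graded Hopf algebra over $\mathbb F_p$. The Snaith splitting gives it a second grading, the *weight*.

For infinite loop spaces, Kashiwabara showed that $K(n)_*(QS^d)$ is a free commutative algebra for $d>0$ [12], [13]. For finite $k$ this fails as soon as $k=2$.

**Theorem 0.1** (Yamaguchi [28]). *As an algebra, $H_2\cong\Lambda(x_0,\dots,x_n)\otimes\mathbb F_p[y_1,y_2,\dots]/(y_i^{p^n})$.*

Tamaki treated three and four loops [26], and Langsetmo treated all $k$ at height one [15]. For general $k$ and $n$, Ravenel proposed that the computation is dual to that of the Morava $K$-theory of Eilenberg–Mac Lane spaces [18]. His program assumes a new geometric structure on the loop spaces and leads to a conjectural answer [17, Conjecture 3]. Brantner, Hahn and Knudsen computed the weight $p$ part for all $k$ and $n$, and left the higher weights open [5].

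We prove such a duality, for all $k$, $n$ and odd $p$, modulo finite Hopf algebras and up to extensions. It gives the exact numbers of exterior and polynomial generators of $H_k$ and its exact order of growth.

Recall that $H_k$ is the tensor product of an exterior algebra and an even Hopf algebra. The latter is determined by its Dieudonné module, which consists of finite groups $D_w(H_k)$ and maps $F:D_w\to D_{pw}$ and $V:D_{pw}\to D_w$.

**Definition 0.2.** Let $\varpi$ be the endomorphism of $\mathbb Z_p^n$ given by $\varpi(a_1,\dots,a_n)=(pa_n,a_1,\dots,a_{n-1})$. For a finite abelian $p$-group $\Pi$, let $M(\Pi,i)$ be the system which is $\Pi\otimes\Lambda^i(\mathbb Z_p^n)$ in every weight $p^r$, with $F=\Lambda^i\varpi$ and $V=p(\Lambda^i\varpi)^{-1}$.

The single group $\Pi\otimes\Lambda^i(\mathbb Z_p^n)$ with these operators is the Dieudonné module of $K(n)^*(K(\Pi,i))$ [18], [6]. Thus $M(\Pi,i)$ is that module repeated in every weight. Let $\mathcal O=\mathbb Z_p[[u_1,\dots,u_{n-1}]]$, with maximal ideal $\mathfrak m$.

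**Theorem 0.3.** *The group $D_w(H_k)$ vanishes unless $w$ is a power of $p$. There is an $r_0=r_0(p,n,k)$ such that the system $(D_{p^r}(H_k),F,V)_{r\ge r_0}$ has a finite filtration with quotients*
$$M(\mathcal O/\mathfrak m^{q+1},\,i),\qquad i+2q=k-1,\quad 0\le i\le n,\quad q\ge0,$$
*each occurring once. The filtration splits if $\min(n,k-1)<2p-2$.*

The length of $D_{p^r}(H_k)$ for large $r$ is therefore
$$d(n,k)=\sum_{i+2q=k-1}\binom ni\binom{n+q}{n}.$$
The next statement concerns all of $H_k$, with no restriction on the weight.

**Theorem 0.4.** *There is an isomorphism of algebras*
$$H_k\cong\Lambda(x_1,\dots,x_e)\otimes\mathbb F_p[y_1,\dots,y_c]\otimes R,$$
*where the $x_a$ are odd, the $y_a$ are even, $R$ is a tensor product of truncated polynomial algebras of bounded height on even generators, and*
$$e=d(n,k)+(-1)^k,\qquad c=\begin{cases}\binom{n+j}{n}&k=2j+1,\\0&k\text{ even.}\end{cases}$$
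*The weight $w_a$ of $x_a$ is a power of $p$, and*
$$\sum_w\dim (H_k)_w\,T^w=(1-T)^{(-1)^k}\prod_{a=1}^e\frac{1+T^{w_a}}{1-T^{w_a}}.$$
*In particular this series is rational, with a pole of order exactly $d(n,k)$ at $T=1$.*

For $k=2$ we get $e=n+1$, as in Theorem 0.1. The numbers $c$, $d$ and $e$ do not depend on $p$.

Our results do not give a value for $r_0$, a closed formula for the individual weights $w_a$, or the extensions in Theorem 0.3 outside the stated range. We do not construct the geometric structure postulated in [17], and we make no claim about the generator-by-generator form of the conjecture made there.

Throughout, $E$ is the Morava $E$-theory of the Honda formal group $G_0$ over $\mathbb F_p$, so that $E_0=\mathcal O$. We replace $K(n)$ by its $2$-periodic form $K=E/\mathfrak m$, with its commutative product. The $E$-homology of a space is always completed.

Section 1 recalls Hopf algebras and power operations. In Section 2 we identify the Dieudonné module of the symmetric groups with a tower of complete intersection quotients of $\mathcal O$. In Section 3 we pass to a limit in which the action of power operations on their ideals becomes explicit. Sections 4 and 5 compute the resulting Koszul cohomology. Section 6 constructs a spectral sequence from this cohomology to $D(H_k)$, and Section 7 shows that it collapses in large weights.

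## 1. Preliminaries

A *weighted Hopf algebra* is a Hopf algebra over $\mathbb F_p$ graded by parity and by weight. It is required to be $\mathbb F_p$ in weight zero, finite dimensional in each weight, and commutative and cocommutative with the signs given by parity.

**Theorem 1.1** ([22]; see also [9]). *A weighted Hopf algebra $H$ is naturally the tensor product of an even one, $H^{\rm ev}$, and the exterior algebra on its odd primitives. For $w=w'p^r$ with $p\nmid w'$, let $D_w(H)$ be the group of maps to $H^{\rm ev}$ from the Witt Hopf algebra $\mathbb F_p[x_0,\dots,x_r]$, where $x_i$ has weight $w'p^i$. Then:*

1. *$D$ is an exact equivalence from even weighted Hopf algebras to systems of finite $p$-groups with $FV=VF=p$.*
2. *Evaluation on $x_r$ identifies $\ker V$ with the primitives of $H^{\rm ev}$, and $\operatorname{coker}F$ with its indecomposables.*
3. *$H^{\rm ev}$ is polynomial if and only if $F$ is injective. Its dual is polynomial if and only if $V$ is surjective.*
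4. *The Poincaré series of $H^{\rm ev}$ is $\prod_w\big((1-T^{pw})/(1-T^w)\big)^{\operatorname{length}D_w}$.*

Let $P_w$ be the total power operation for $\Sigma_w$. Let $A_r$ be the quotient of $E^0B\Sigma_{p^r}$ by the transfers from proper Young subgroups. The corresponding quotient of $E^0B\Sigma_w$ is zero when $w$ is not a power of $p$. The unit and $P_{p^r}$ give ring maps $s,t:\mathcal O\to A_r$.

**Theorem 1.2** ([23], [24]; see [19]). *The ring $A_r$ is finite free over $\mathcal O$ by $s$. It classifies isogenies $G\to G'$ between deformations of $G_0$ which lift the $r$-th power of Frobenius, and $s,t$ classify the source and target. Such an isogeny is determined by its source and target.*

Composition gives ring maps $\nabla:A_{r+r'}\to A_r\otimes A_{r'}$. In such tensor products $\mathcal O$ acts by $t$ on the left factor and by $s$ on the right factor.

Choose a generator $\iota$ of $\tilde E^0(S^2)$, and define the Euler class $e_w$ by $P_w(\iota)=e_w\iota$. The image $b_r\in A_r$ of $e_{p^r}$ describes the pullback of invariant differentials along the universal isogeny. Thus $\nabla b_{r+r'}=b_r\otimes b_{r'}$, and $b_r$ divides $p^r$. Put $b=b_1$.

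An *algebra* will be an $E_\infty$-algebra in weight-graded $K(n)$-local $E$-modules which is $E$ in weight zero and a finite $E$-module in each weight. We write $\mathbb P$ for the free algebra, $\Sigma B=E\otimes_BE$ for the suspension, and $K_*B=\pi_*(K\otimes_EB)$. The ring of additive operations on $\pi_0$ is $\Gamma=\bigoplus_r A_r^\vee$, with duals taken by $s$.

**Theorem 1.3** ([12], [24], [19]; see [2, §2]). *If $M$ is finite free in each positive weight, then $\pi_*\mathbb PM$ is a free graded commutative $E_*$-algebra, finite in each weight. Its indecomposables in degree $-q$ are $\Delta_q\otimes\pi_{-q}M$, for a ring of operations $\Delta_q$ concentrated in $p$-power weights. Iterated suspension gives injective ring maps $\sigma^q:\Delta_q\to\Gamma$ for $q\ge1$, and $\sigma^1$ is bijective. The classes in $E^0B\Sigma_{p^r}$ vanishing on all proper Young subgroups form a direct summand over $\mathcal O$, and a free $A_r$-module on $e_{p^r}$.*

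A graded $\Gamma$-module is a sequence of $\mathcal O$-modules $M_r$ with coassociative, counital, $t$-linear maps $P:M_r\to M_{r-i}\otimes A_i$. For example, $\mathcal O$ in every degree is one, with $P=t$. We write $\omega^jM$ for $M$ with $P$ replaced by $b_i^jP$. This is restriction along $\beta^j$, where $\beta:\Gamma\to\Gamma$ is dual to multiplication by the $b_i$. By the definition of $e_w$, periodicity identifies $\sigma^{2j+1}:\Delta_{2j+1}\to\Gamma$ with $\beta^j$.

Let $\bar{\mathcal O}$ be $\mathcal O$ in a single degree $r$. The groups $\operatorname{Ext}^*_\Gamma(\bar{\mathcal O},M)$ are computed by the cobar complex, whose $q$-th term is
$$\prod_{r_1,\dots,r_q>0}M_{r-r_1-\dots-r_q}\otimes A_{r_1}\otimes\dots\otimes A_{r_q}.\tag{1}$$
Its first coface is $P$, its inner cofaces are $\nabla$, and its last coface is zero.

**Theorem 1.4** ([20]; see [2, §2]). *The complex of the $A_{r_1}\otimes\dots\otimes A_{r_q}$ with $r_1+\dots+r_q=i$, under the inner cofaces, has cohomology only for $q=i$. This cohomology $C_i$ is finite free by $s$, and $C_i=0$ for $i>n$.*

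Hence (1) is quasi-isomorphic to its quotient, the Koszul complex
$$X(M)_r=\big(M_r\to M_{r-1}\otimes C_1\to\dots\to M_{r-n}\otimes C_n\big).$$
It is $\mathcal O$-linear for the action by $t$ on $C_i$, and we always use that action. Multiplication by $b_i$ on the $A_i$-module $C_i$ defines a chain map
$$z:X(\omega^jM)\to X(\omega^{j+1}M).$$
On Ext groups, $z$ is restriction along $\beta$.

**Lemma 1.5.** *Let $G'$ be the universal $p$-divisible group over $\mathcal O$. On all $\mathcal O$-algebras, $(A_r,t)$ represents isogenies $G\to G'$ of degree $p^r$. Both $A_r$ and $C_i$ are finite free by $t$.*

*Proof.* Such an isogeny amounts to a subgroup of $G'[p^r]$ of order $p^{r(n-1)}$. These subgroups form a projective $\mathcal O$-scheme whose closed fibre has one point, so the scheme is finite. By Theorem 1.2 it has the same points as $(A_r,t)$ in Artin local rings with residue field $\mathbb F_p$. It is therefore $\operatorname{Spec}A_r$. The modules $A_r$ and $C_i$ have depth $n$, being free by $s$, so they are also free by $t$. ∎

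## 2. The Dieudonné module of the symmetric groups

Let $E\{w\}$ denote $E$ in weight $w$. The dual of $K_*\mathbb P(E\{1\})$ is $S=\bigoplus_wK^0B\Sigma_w$, with the transfer product. Both $S$ and its dual are polynomial ([12], [13, Theorem 0.15], [24]). This also follows from Theorems 1.2 and 1.3, since the dual is polynomial and the two have equally many generators in each weight.

Put $Y_r=D_{p^r}(S)$, and $Y_r=0$ for $r<0$. Thus $F$ is injective and $V$ is surjective on $Y$.

An element of $A_i^\vee$ determines a map $\mathbb P(E\{p^i\})\to\mathbb P(E\{1\})$ taking the generator to a primitive. It induces a map of Hopf algebras, and hence a map $Y_r\to Y_{r-i}$. In this way $Y$ is a graded $\Gamma$-module, and $F,V$ are $\Gamma$-linear.

For $x\in\mathcal O$, the classes $P_w(x)\in S$ form a sequence of divided powers. Write
$$\sum_w P_w(x)T^w=\prod_{w\ge1}(1-a_wT^w)^{-1}.$$
The Witt coordinates $(a_1,a_p,\dots,a_{p^r})$ define an element $c_r(x)\in Y_r$. The transfer formula for $P_w(x+y)$ shows that $c_r$ is additive. The maps $c_r$ commute with $V$, and by naturality they commute with $\Gamma$. So $J_r=\ker c_r$ is an ideal, and $J_0=\mathfrak m$.

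The first nonzero $P_w(x)\in S$ with $w>0$ is primitive, so it occurs at a power of $p$, and it equals $a_w$. Therefore
$$x\in J_r\iff P_w(x)\equiv0 \pmod{\mathfrak m}\quad\text{for }1\le w\le p^r.\tag{2}$$
Up to indexing, this is the Witt filtration studied in [7] and [21]. The first two parts of the next proposition are essentially contained in those papers.

**Proposition 2.1.**

1. *The map $c_r$ is onto, and $t$ induces an isomorphism $\mathcal O/(J_r,p)\cong A_r/s(\mathfrak m)A_r$.*
2. *Under $Y_r=\mathcal O/J_r$, the map $V$ is the projection and $F$ is multiplication by $p$. Moreover $px\in J_r$ if and only if $x\in J_{r-1}$.*
3. *$J_{r-1}/J_r$ is free over $\mathcal O/(J_r,p)$ on an element $\eta_r$ with $c_r(\eta_r)=e_{p^r}$.*
4. *$J_{r+n}\subset pJ_r+J_r^p$.*
5. *There is a function $\theta:\mathcal O\to A_1$ such that*
$$t(x)=s(x)^p+b\,\theta(x),\qquad\theta(J_r)\subset s(J_{r-1})A_1,\qquad\theta(\eta_{r+1})\equiv s(\eta_r)\bmod s(J_r)A_1 .$$

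*Proof.* (1) The composite of $c_r$ with $Y_r\to Y_r/FY_{r-1}=A_r/s(\mathfrak m)A_r$ is $t$. The target classifies isogenies from the constant deformation $G_0$. Such an isogeny is determined by its target, so $t$ defines a finite monomorphism of schemes and is onto. Since $V$ is onto, $FY_{r-1}=pY_r$. Hence $c_r$ is onto, and the isomorphism follows.

(2) We have $Fc_{r-1}(x)=FVc_r(x)=c_r(px)$, and $F$ is injective.

(3) The group $J_{r-1}/J_r=\ker V$ is the group of primitives $(A_r/s(\mathfrak m)A_r)\,e_{p^r}$. An element $x\in\mathcal O$ acts on it by cup product with $P_{p^r}(x)$, that is, by $t(x)$.

(4) Let $G$ be the universal deformation restricted to $R=\mathcal O/(p,J_r^p)$. By (1), there is an isogeny $f:G_0\to G$ over $R/J_r$ lifting the $r$-th power of Frobenius. The $p$-th power map of $R$ factors through $R/J_r$, so $f^{(p)}:G_0\to G^{(p)}$ is defined over $R$. Its composite with the Verschiebung $G^{(p)}\to G$ lifts the $(r+n-1)$-st power of Frobenius. By (1) again, $J_{r+n-1}\subset(p)+J_r^p$.

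Now replace $r$ by $r+1$. An element $x\in J_{r+n}$ has the form $py+x'$ with $x'\in J_{r+1}^p$. Then $py\in J_{r+1}$, so $y\in J_r$ by (2).

(5) Proper Young subgroups of $\Sigma_p$ have order prime to $p$, so $E^0B\Sigma_p=\mathcal O\oplus A_1e_p$. Define $\theta$ by $P_p(x)=x^p+\theta(x)e_p$. This gives the first formula.

For $\xi\in E_0B\Sigma_p$, put $\xi(x)=\langle P_p(x),\xi\rangle$. The class $P_w(\xi(x))$ is the pullback of $P_{pw}(x)$ along the map $\mathbb P(E\{p\})\to\mathbb P(E\{1\})$ defined by $\xi$. By (2) above the proposition, $\xi(J_r)\subset J_{r-1}$ for all $\xi$. This gives the second formula.

Applying the same naturality to $\iota$ shows that $e_{pw}$ pulls back to $P_w(\langle e_p,\xi\rangle)e_w$. Since $P_{p^{r+1}}(\eta_{r+1})\equiv e_{p^{r+1}}$ modulo $\mathfrak m$, we get $\xi(\eta_{r+1})\equiv\langle e_p,\xi\rangle\eta_r$ modulo $J_r$ for all $\xi$. This gives the third. ∎

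Parts (3) and (4), with Nakayama's lemma, give the following.

**Corollary 2.2.** *We have $J_{r+n}\subset\mathfrak mJ_r$ and $J_r=(\eta_{r+1},\dots,\eta_{r+n})$. These generators form a regular sequence, since $\mathcal O/J_r$ is finite.*

## 3. Passing to large weights

Fix a nonprincipal ultrafilter $\mathcal U$ on the natural numbers. Finitely generated $\mathcal O$-modules are compact, so every sequence in such a module has a limit along $\mathcal U$.

For $\nu\in\mathbb Z$, let $L_\nu$ be a copy of $\mathcal O^n$. Given a sequence $x_r\in J_{r+\nu}$, write $x_r=\sum_{a=1}^n y_{r,a}\eta_{r+\nu+a}$ and set
$$\lim x_r=(\lim y_{r,a})_a\in L_\nu .$$
This is well defined. Indeed, the coefficients of a relation among the generators lie in $J_{r+\nu}$, and these ideals tend to zero. The same definition applies after tensoring with a finite free module.

Taking limits of matrices gives maps $L_{\nu+1}\to L_\nu$, together with a compatible graded $\Gamma$-module structure on $L$. By Proposition 2.1(3), the cokernel of $L_{\nu+1}\to L_\nu$ is $\mathcal O/p$. So this map is injective, and we regard it as an inclusion. By Proposition 2.1(4), $L_{\nu+n}\subset pL_\nu$. Comparing determinants gives $L_{\nu+n}=pL_\nu$.

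**Proposition 3.1.** *There are elements $\varepsilon_\nu\in L_{\nu-1}$ with*
$$P(\varepsilon_{\nu+1})=\varepsilon_\nu\otimes b$$
*such that $\varepsilon_{\nu+1},\dots,\varepsilon_{\nu+n}$ is a basis of $L_\nu$. Let $U_\nu$ be the $\mathbb Z_p$-span of this basis. Then $U_{\nu+1}$ has index $p$ in $U_\nu$, and $U_{\nu+n}=pU_\nu$. The isomorphisms $U_\nu\to U_{\nu-1}$ lowering all indices by one commute with the inclusions.*

*Proof.* Start with $\varepsilon_\nu=\lim\eta_{r+\nu}$. In Proposition 2.1(5), the term $s(x)^p$ has limit zero. Hence $P=b\Psi$, for maps $\Psi:L_\nu\to L_{\nu-1}\otimes A_1$ with
$$\Psi\varepsilon_{\nu+1}\equiv\varepsilon_\nu\otimes1\pmod{L_\nu\otimes A_1}.$$
Since $b$ is not a zero divisor, $\Psi$ is $t$-linear and commutes with the inclusions. Since $b_2$ is not a zero divisor on $C_2$, the composite $\Psi\Psi$ has zero image in $L_{\nu-2}\otimes C_2$, as $PP$ does.

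We improve the $\varepsilon_\nu$ successively. Suppose that for some $l\ge1$ and all $\nu$,
$$\Psi\varepsilon_{\nu+1}\equiv\varepsilon_\nu\otimes1+\varepsilon_{\nu+l}\otimes\gamma_\nu\pmod{L_{\nu+l}\otimes A_1},\qquad\gamma_\nu\in A_1/p .$$
Applying $\Psi$ again shows that $\gamma_{\nu-1}\otimes1+1\otimes\gamma_\nu$ vanishes in $C_2/p$, so it comes from $A_2/p$. In other words, for composable isogenies $f,g$ of degree $p$ in characteristic $p$, the sum $\gamma_{\nu-1}(f)+\gamma_\nu(g)$ depends only on $gf$.

Replacing $\varepsilon_\nu$ by $\varepsilon_\nu+v_\nu\varepsilon_{\nu+l}$ changes $\gamma_\nu$ by $t(v_{\nu+1})-s(v_\nu)$. It therefore changes the value $\gamma_\nu(\mathrm{Fr})\in\mathcal O/p$ on the Frobenius isogeny by $v_{\nu+1}^p-v_\nu$. We can make all these values zero. First remove their constant terms recursively, and then take $v_\nu=\sum_{i\ge0}\gamma_{\nu+i}(\mathrm{Fr})^{p^i}$.

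The identity $\mathrm{Fr}\circ f=f^{(p)}\circ\mathrm{Fr}$ now gives $\gamma_{\nu-1}=\gamma_\nu^p$ for all $\nu$. The $\gamma_\nu$ lie in the maximal ideal, so they all vanish. We have thus replaced $l$ by $l+1$. The process converges because $L_{\nu+n}=pL_\nu$. It yields $\Psi\varepsilon_{\nu+1}=\varepsilon_\nu\otimes1$, and each $\varepsilon_\nu$ still generates $L_{\nu-1}/L_\nu$. The assertion about bases follows.

Finally write $\varepsilon_{\nu+n+1}=\sum_{a=1}^n\alpha_{\nu,a}\varepsilon_{\nu+a}$. Applying $\Psi$ gives $t(\alpha_{\nu,a})=s(\alpha_{\nu-1,a})$. Evaluation on Frobenius gives $\alpha_{\nu-1,a}\equiv\alpha_{\nu,a}^p$ modulo $p$. So, modulo $p$, $\alpha_{\nu,a}$ is an element of $\mathbb F_p$ independent of $\nu$. Subtract an integer lifting it, divide by $p$, and repeat. This shows that $\alpha_{\nu,a}$ lies in $\mathbb Z_p$ and is independent of $\nu$, which proves the remaining assertions. ∎

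## 4. The Koszul complex of $\omega^l$

For $l\ge0$ let $X_l=X(\omega^l\mathcal O)_r$, which is independent of $r$, and let $N(l)=H^n(X_l)$.

We use the acyclicity lemma [16] in the following form. If a complex of finitely generated $\mathcal O$-modules in degrees $0,\dots,h$ has terms of depth at least $h$ and cohomology of finite length, then it is exact below degree $h$.

**Proposition 4.1.** *The cohomology of $X_l$ has finite length and is concentrated in degree $n$.*

*Proof.* By Lemma 1.5 and the acyclicity lemma, it suffices to show that $X_l\otimes\kappa$ is exact for each geometric point $\mathcal O\to\kappa$ away from the closed point. The $p$-divisible group $G'$ over such a $\kappa$ has a nonzero étale quotient $T'\otimes\mathbb Q_p/\mathbb Z_p$, where $T'$ is a free $\mathbb Z_p$-module.

For an Artin local $\kappa$-algebra $R$ with residue field $\kappa$, let $\mathcal P(R)$ be the set of isomorphism classes of isogenies $f:G\to G'_R$ of degree greater than one. Order it by declaring $f\le f'$ when $f$ factors through $f'$. Let $\mathcal M(f)$ be the $l$-th power of the module of invariant differentials of $G$. This is a contravariant coefficient system on $\mathcal P(R)$.

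Tensor each factor of (1) with $\kappa$. By Theorem 1.4 and Lemma 1.5, the resulting complex is quasi-isomorphic to $X_l\otimes\kappa$. Its term of degree $q+1$ consists of the normalized $q$-cochains on $\mathcal P(R)$ with values in $\mathcal M$, natural in $R$. Its term of degree zero is the augmentation $\mathcal M(\mathrm{id}_{G'})$.

Choose $T''\subset T'$ of index $p$. An isogeny $f:G\to G'_R$ embeds the étale lattice $T$ of $G$ in $T'$. Let $\rho G$ be the pullback of $G$ along
$$(T\cap T'')\otimes\mathbb Q_p/\mathbb Z_p\to T\otimes\mathbb Q_p/\mathbb Z_p,$$
and let $\rho f$ be the composite $\rho G\to G\to G'_R$. Put $f_0=\rho(\mathrm{id}_{G'})$, an étale isogeny of degree $p$. The map $\rho$ preserves order, is natural in $R$, and satisfies
$$f\ge\rho f\le f_0 .$$
Moreover $\mathcal M(f)\to\mathcal M(\rho f)$ is an isomorphism, because $\rho G\to G$ is étale.

The prism homotopy for $f\ge\rho f$ shows that $\rho^*:H^*(\mathcal P;\mathcal M)\to H^*(\mathcal P;\rho^*\mathcal M)$ is an isomorphism. The one for $\rho f\le f_0$ shows that it factors through $\mathcal M(f_0)$, in degree zero. So the higher cohomology vanishes and $H^0$ injects into $\mathcal M(f_0)$. Since $\mathcal M(\mathrm{id}_{G'})\to\mathcal M(f_0)$ is an isomorphism, the augmented complex is exact. ∎

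**Proposition 4.2.** *The map $z:N(l)\to N(l+1)$ is injective, with image $pN(l+1)$.*

*Proof.* The map $z:X_l\to X_{l+1}$ is injective. Its cokernel has terms $C_i/b_iC_i$ in degrees $1,\dots,n$. These have depth at least $n-1$, and the cohomology of the cokernel has finite length. So the cokernel is exact below degree $n$, and $z$ is injective on $H^n$.

For the image it suffices to prove $b_nC_n=pC_n$. Over a geometric generic point, $C_n$ is a sum indexed by the subgroups $H\subset G$ of order $p^n$. The summand for $H$ is the top reduced cohomology of the poset of proper nontrivial subgroups of $H$. If $pH\ne0$, this poset is contracted by $H'\le H'+pH\ge pH$. So only $H=G[p]$ contributes. As $C_n$ is torsion-free, $A_n$ acts on it through the section $H=G[p]$. On that section $b_n$ is a unit times $p$. ∎

## 5. The Koszul complex of $Y$

Put $\mathcal K^j_r=X(\omega^jY)_r$. It is a complex of finite groups, and $F$, $V$ and $z$ act on the family of these complexes.

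**Lemma 5.1.** *For $r\ge0$, the cohomology of $\mathcal K^0_r$ is $\mathbb F_p$ in degree zero. For every $j\ge0$, the alternating sum of the lengths of the groups $H^i(\mathcal K^j_r)$ is $1$.*

*Proof.* By Proposition 2.1, $Y/FY$ is the cofree graded $\Gamma$-module $(\mathbb F_p\otimes A_r)_r$. Its Koszul cohomology is one copy of $\mathbb F_p$, at $r=i=0$. Filtering $Y$ by powers of the injection $F$ gives the first assertion. The terms of $\mathcal K^j_r$ do not depend on $j$, which gives the second. ∎

The next lemma is a variant of a theorem of Eisenbud [8].

**Lemma 5.2.** *Let $(R,d)$ be a bounded complex of finite free $\mathcal O$-modules with cohomology of finite length. Every differential $d'$ sufficiently close to $d$ is conjugate to $d$, by an automorphism which tends to the identity as $d'$ tends to $d$.*

*Proof.* Write $d'=d+\delta$ with $\delta\equiv0$ modulo $\mathfrak m^h$. Then $[d,\delta]=-\delta^2\equiv0$ modulo $\mathfrak m^{2h}$. The complex $\operatorname{End}(R)$ has cohomology of finite length. By the Artin–Rees lemma there is a constant $c$ such that, for large $h$,
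$$\delta\equiv[d,g]\pmod{\mathfrak m^{2h-c}}\quad\text{with}\quad g\equiv0\pmod{\mathfrak m^{h-c}}.$$
Conjugation by $1+g$ replaces $h$ by $2h-2c$. For $h>2c$, iteration converges. ∎

**Theorem 5.3.** *Fix $i,j\ge0$. For large $r$, the system $(H^i(\mathcal K^j_r),F,V)_r$ is isomorphic to $M(\mathcal O/\mathfrak m^{j-i+1},i)$ if $i\le\min(j,n)$, and it is zero otherwise. For large $r$, the map*
$$z:H^i(\mathcal K^j_r)\to H^i(\mathcal K^{j+1}_r)$$
*is injective, with image $pH^i(\mathcal K^{j+1}_r)$.*

*Proof.* There are four steps.

*Step 1: free models.* By Corollary 2.2, the term $Y_{r-i}\otimes C_i$ has the free resolution $\Lambda^*(\mathcal O^n)\otimes C_i$. Its differential $d_0$ is the Koszul differential on $\eta_{r-i+1},\dots,\eta_{r-i+n}$. Choose matrices over $A_1$ expressing $P:J_r\to J_{r-1}\otimes A_1$ in these generators. Their exterior powers, multiplied by $b^j$, lift the differential of $\mathcal K^j_r$ to maps $d_1$ of resolutions.

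Wall's construction [27] extends these maps, with the usual signs, to a differential $d_0+d_1+d_2+\cdots$ on
$$R=\bigoplus_{i,a}\Lambda^a(\mathcal O^n)\otimes C_i,\qquad\deg=i-a .$$
Here $d_h$ raises $(i,a)$ by $(h,h-1)$. The resulting complex $R^j_r$ is quasi-isomorphic to $\mathcal K^j_r$.

Similarly $F$, $V$ and $z$ lift to chain maps whose components raise $(i,a)$ by $(h,h)$ with $h\ge0$. The leading component may be any lift to the resolutions. For $V$ we take the exterior powers of a matrix for $J_r\subset J_{r-1}$. For $z$ we take multiplication by $b_i$. For $F$ we take any lift of $p:\mathcal O/J_{r-1}\to\mathcal O/J_r$, tensored with $C_i$.

*Step 2: the limit.* Let $R^j_{\infty,\nu}$ be the limit along $\mathcal U$ of $R^j_{r+\nu}$. In the limit $d_0=0$, so this complex is filtered by $a$. Proposition 3.1 identifies its $a$-th quotient with
$$X(\omega^j\Lambda^aL)_\nu\cong\Lambda^aU_\nu\otimes_{\mathbb Z_p}X_{j+a},$$
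with degrees lowered by $a$. By Proposition 4.1, this quotient has cohomology only in degree $n-a$. A differential in the spectral sequence of the filtration would raise both $a$ and the degree, so there are none. Hence
$$H^i(R^j_{\infty,\nu})\cong\Lambda^{n-i}U_\nu\otimes N(j+n-i)\qquad(0\le i\le n),\tag{3}$$
and the other cohomology groups vanish.

The limiting chain maps preserve the filtration, so they act on (3) by their leading components. Thus $V$ is induced by $U_\nu\subset U_{\nu-1}$, and $z$ is the map of Proposition 4.2. The leading component of $VF$ differs from $p$ by a homotopy for $d_0$, so it equals $p$ in the limit. Therefore $F$ is induced by multiplication by $p$ from $\Lambda^{n-i}U_{\nu-1}$ to $\Lambda^{n-i}U_\nu$.

Let $\delta$ generate $\Lambda^nU_0$. Then $p^\nu\delta$ generates $\Lambda^nU_\nu$, and it identifies $\Lambda^{n-i}U_\nu$ with $\Lambda^i(U_\nu^\vee)$. Under this identification $F$ is induced by $U_{\nu-1}^\vee\subset U_\nu^\vee$. A chain of lattices with steps of index $p$ and with $U_{\nu+n}=pU_\nu$ has an adapted basis, so we may take $U_\nu^\vee=\varpi^{-\nu}\mathbb Z_p^n$. Consequently (3) is the system $M(N(j+n-i),i)$, indexed by $\nu\in\mathbb Z$. This description does not depend on $\mathcal U$.

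*Step 3: return to finite $r$.* Restrict $j$ and $\nu$ to finite ranges. By Lemma 5.2, for all $r$ in some member of $\mathcal U$ there are isomorphisms $R^j_{r+\nu}\cong R^j_{\infty,\nu}$, and they tend to the identity. By the Artin–Rees lemma, sufficiently close chain maps between these complexes agree on cohomology. So the isomorphisms respect $F$, $V$ and $z$ on cohomology, for all $r$ in a smaller member of $\mathcal U$.

Since $\mathcal U$ was arbitrary, the following holds. For each $h$ and all sufficiently large $r$, the system $H^i(\mathcal K^j_\bullet)$ on the interval $[r-h,r+h]$ is isomorphic to $M=M(N(j+n-i),i)$, compatibly with $z$. Proposition 4.2 now gives the assertion about $z$.

To glue these isomorphisms, note that $M$ is invariant under translation and its terms are finite. So there is an $h$ such that an automorphism of $M_0$ which extends over $[-h,h]$ extends over $\mathbb Z$. Choose isomorphisms $\phi_r$ on $[r-h-1,r+h+1]$ for all large $r$. Successively change $\phi_{r+1}$ by an automorphism of $M$ so that it agrees with $\phi_r$ at the index $r$. The components of $\phi_r$ at $r$ then form an isomorphism for all large $r$.

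*Step 4: the groups $N(l)$.* Taking $j=0$ and using Lemma 5.1, we find that $N(l)=0$ for $l<n$ and $N(n)=\mathbb F_p$. For general $j$ the same lemma gives
$$\sum_i(-1)^i\binom ni\operatorname{length}N(j+n-i)=1 .$$
These conditions force $\operatorname{length}N(l)=\binom ln$.

By Proposition 4.2, $p^cN(n+q)$ has length $\binom{n+q-c}{n}$ for $0\le c\le q$, and it vanishes for $c>q$. The same is true of $p^c(\mathcal O/\mathfrak m^{q+1})\cong\mathcal O/\mathfrak m^{q+1-c}$. Hence $N(n+q)\cong\mathcal O/\mathfrak m^{q+1}$ as abelian groups. ∎

## 6. A spectral sequence of Dieudonné modules

Let $B$ be a suspension in the category of algebras, and suppose that the Hopf algebra $K_*B$ is cocommutative. This holds for double suspensions and for free algebras. Write $H(B)$ for the dual Hopf algebra, and put $\mathbb D(B)=D(H(B))$.

The following exactness property is modelled on the known ones for infinite loop spaces; compare [3], [9] and [10].

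**Lemma 6.1.** *Let $B'\to B\to B''$ be the suspension of a cofibre sequence of algebras, and suppose that the three Hopf algebras are cocommutative. Then $\mathbb D(B'')\to\mathbb D(B)\to\mathbb D(B')$ is exact.*

*Proof.* The dual of the bar spectral sequence for $B''=B\otimes_{B'}E$ is a spectral sequence of bicommutative Hopf algebras. It converges to $H(B'')$ and is finite in each weight. Let $I$ be the Hopf kernel of $K_*B'\to K_*B$, and let $Z$ be that of $H(B)\to H(B')$. Connected Hopf algebras are free over their Hopf subalgebras, so
$$E_2=Z\otimes\operatorname{Ext}_I(\mathbb F_p,\mathbb F_p).$$
We must show that $Z^{\rm ev}$ survives.

By Borel's structure theorem, the second factor is free commutative, and its odd generators have filtration one. We prove by induction that
$$E_l=Z^{\rm ev}\otimes\Lambda(W_l)\otimes(Q/\!/Q_l).$$
Here $W_l$ consists of odd primitives of filtration at most one, $Q$ is an even polynomial Hopf algebra generated in positive filtration, and $Q_l\subset Q$ is a Hopf subalgebra generated in filtration at most $l$. This holds for $l=2$, with $Q_2$ trivial.

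Suppose that $d_l$ is nonzero on $Z^{\rm ev}\otimes(Q/\!/Q_l)$. Its first nonzero value, in order of weight, is an odd primitive of filtration at least two. There is no such element. So $d_l$ is determined by its values on $W_l$, which are primitives of $Q/\!/Q_l$ of filtration $l$ or $l+1$.

The map $F$ is injective on $D(Q)$. By the snake lemma, its kernel on $D(Q/\!/Q_l)$ embeds in the indecomposables of $Q_l$, by a map which multiplies filtration by $p$. So the $p$-th power map is injective on primitives of $Q/\!/Q_l$ of filtration at least $l$. Since $pl>l+1$, a basis of $d_lW_l$ freely generates a polynomial Hopf subalgebra. The algebra $Q/\!/Q_l$ is free over it, so this basis is a regular sequence. Thus $E_{l+1}$ has the required form. ∎

From now on $B$ is the trivial square-zero algebra $E\oplus\Sigma^{-2m-1}E\{1\}$.

The weight $w$ part of $\Sigma^kB$ is the $E$-linear dual of the $w$-th Snaith summand of $\Omega^kS^{2m+1}$. Under this duality, the pinch map corresponds to the loop product and the multiplication corresponds to the diagonal [14], [1]. Both structures on the loop space preserve weight: the Snaith splitting is multiplicative, and the diagonal is induced by the pinch map of $S^{2m+1-k}$. Thus
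$$H(\Sigma^kB)\cong H_k .$$
The left side is independent of $m$ and defines $H_k$ for all $k\ge2$.

**Proposition 6.2.** *There is a spectral sequence of Dieudonné modules, with differentials $d_l:E_l^{i,k}\to E_l^{i+l,k-1}$ for $k\ge2$, converging to $D(H_k)$ for $k\ge2$. It has the following properties.*

1. *$E_2^{i,k}$ vanishes unless $k+i=2j+1$ is odd. In that case it is $H^i(\mathcal K^j_r)$ in weight $p^r$, and zero in other weights.*
2. *The map $z$ extends to a map of spectral sequences raising $k$ by two.*
3. *Each $\lambda\in\mathbb Z_p^\times$ gives an automorphism of the spectral sequence and its abutment, acting on $H^i(\mathcal K^j_r)$ by $\lambda^{j-m}$.*

*On the edge $k=1$, the term $E_l^{i,1}$ is the quotient of $E_2^{i,1}$ by the images of the earlier differentials.*

*Proof.* As in [2, §3], resolve $B$ by the simplicial algebra $B_\bullet$ associated with the free algebra comonad. Its terms are free on modules which are finite free in each weight. Its skeleta fit into cofibre sequences
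$$\mathrm{sk}_{i-1}\to\mathrm{sk}_i\to\mathrm{gr}_i=\Sigma^i\mathbb P(M_i),$$
where $M_i$ is the nondegenerate summand of the generating module of $B_i$. It lies in weights greater than $i$, so the filtration is finite in each weight.

By Lemma 6.1, applying $\mathbb D$ to the Puppe sequences gives sequences exact at $\mathbb D(\Sigma^k\mathrm{sk}_i)$ and $\mathbb D(\Sigma^k\mathrm{gr}_i)$ for all $k\ge2$. This produces the spectral sequence, with $E_1^{i,k}=\mathbb D(\Sigma^k\mathrm{gr}_i)$. The maps between consecutive layers are alternating sums of face maps, by [4, Ch. X] applied to the mapping spaces out of $B_\bullet$. Hence
$$E_2^{i,k}=\pi^i\,\mathbb D(\Sigma^{k+i}B_\bullet).$$
Differentials landing on the edge $k=1$ take values in $d_1$-cycles, because the composite $\mathrm{gr}_{i+1}\to\Sigma\mathrm{sk}_i\to\Sigma\mathrm{gr}_i\to\Sigma^2\mathrm{sk}_{i-1}$ is null.

(1) The functor $\mathbb D$ takes coproducts to sums and vanishes on a free algebra on odd generators. Therefore
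$$\mathbb D_w(\Sigma^q\mathbb PM)=\bigoplus_r\operatorname{Hom}_{\mathcal O}\big((\pi_{-q}M)_{w/p^r},\,Y_r\big).$$
Let $\mathrm{Ind}_{-q}$ denote the indecomposables of homotopy in degree $-q$. Suspension kills decomposables, so the $q$-fold suspension of a map of free algebras acts on these groups through its effect on $\mathrm{Ind}_{-q}$. Thus, naturally in all maps of free algebras,
$$\mathbb D(\Sigma^q\mathbb PM)=\operatorname{Hom}_{\Delta_q}(\mathrm{Ind}_{-q}\mathbb PM,\,Y),$$
where $\Delta_q$ acts on $Y$ through $\sigma^q$.

Now $\pi_*B_\bullet$ resolves $\pi_*B$ by free graded commutative algebras. The algebra $\pi_*B$ is itself free, being exterior on one odd class. Hence $\mathrm{Ind}_{-q}B_\bullet$ is a free $\Delta_q$-resolution of $\mathrm{Ind}_{-q}B$. This module is zero for even $q$, and it is $\bar{\mathcal O}$ in weight one for odd $q$. For $q=2j+1$, the map $\sigma^q$ is $\beta^j$. We obtain $\operatorname{Ext}_\Gamma(\bar{\mathcal O},\omega^jY)$, as claimed.

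(2) In the pointed category of algebras, $\Omega^2B=E\oplus\Sigma^{-2m-3}E\{1\}$, which is equivalent to $B$ by periodicity. The adjunction between $\Sigma^2$ and $\Omega^2$ gives a simplicial map $\Sigma^2(\Omega^2B)_\bullet\to B_\bullet$, and hence a map of spectral sequences. On indecomposables, its adjoint gives a $\beta$-semilinear map of resolutions covering the identity of $\bar{\mathcal O}$. It therefore induces restriction along $\beta$, which is $z$.

(3) The Adams operation $\psi^\lambda$ is an $E_\infty$-automorphism of $E$ which fixes $\mathcal O$ and multiplies $\pi_2E$ by $\lambda$. It extends to a multiplicative automorphism of $K$, by the uniqueness of commutative regular quotients [25, Theorem 2.6]. It also acts semilinearly on $B$, which is obtained by base change from the sphere. So it acts on the whole construction.

It acts trivially on the torsion-free groups $E^0B\Sigma_w$. This follows from character theory [11], since multiplication by $\lambda$ on $\mathbb Z_p^n$ preserves the isomorphism class of every finite $\mathbb Z_p^n$-set. It therefore acts trivially on $Y$, on $\Gamma$, and on $\Delta_q\subset\Gamma$.

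For $q=2j+1$, it thus gives a $\Delta_q$-linear automorphism of the resolution, covering the scalar $\lambda^{m-j}$ on $\mathrm{Ind}_{-q}B=\pi_{2m-2j}E$. Its action on Ext is the inverse scalar. ∎

## 7. $K(n)_*(\Omega^kS^{2m+1})$

**Proposition 7.1.** *For each $k\ge2$, all differentials $d_l$ with $l\ge2$ leaving $E_l^{*,k}$ vanish in sufficiently large weights.*

*Proof.* By Proposition 6.2(1), only $l=2c+1\le n$ can occur. Such a differential raises $j$ by $c$. By Proposition 6.2(3), it is killed by $(1+p)^c-1$, whose $p$-adic valuation is $1+v_p(c)\le n$. So $p^nd_l=0$.

We use induction on $l$, for all $k$ at once. In large weights we may assume that $E_l=E_2$ on the lines $k-1,\dots,k+2n$, and that Theorem 5.3 applies to all their terms. Let $x\in E_l^{i,k}$. By that theorem, $z^nx=p^ny$ for some $y\in E_l^{i,k+2n}$. Hence
$$z^nd_lx=p^nd_ly=0 .$$
Since $z^n$ is injective, $d_lx=0$. ∎

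*Proof of Theorem 0.3.* The algebra $H_1$ is polynomial on a primitive of weight one, so its Dieudonné module is $M(\mathbb F_p,0)$.

Let $k\ge2$. The vanishing outside $p$-power weights follows from Proposition 6.2(1). By Proposition 7.1, in large weights $D(H_k)$ is filtered with quotients $H^i(\mathcal K^j_\bullet)$, where $k+i=2j+1$. Put $q=j-i$, so that $i+2q=k-1$, and apply Theorem 5.3.

If $\min(n,k-1)<2p-2$, the values of $j$ which occur are distinct modulo $p-1$. Take $\lambda$ to be a primitive root modulo $p$ in Proposition 6.2(3). It acts on the quotients by scalars which are distinct modulo $p$, so its generalized eigenspaces split the filtration. ∎

*Proof of Theorem 0.4.* Let $h_r$ be the length of $D_{p^r}(H_k)$, and let $v_w$ be the number of exterior generators of weight $w$.

Each Snaith summand is a finite spectrum, so its Euler characteristic in Morava $K$-theory equals its rational one. The rational homology of $\Omega^kS^{2m+1}$ is free commutative on one class of weight one and degree $2m+1-k$. Theorem 1.1 therefore gives
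$$\prod_w(1-T^w)^{v_w}\prod_{r\ge0}\Big(\frac{1-T^{p^{r+1}}}{1-T^{p^r}}\Big)^{h_r}=(1-T)^{(-1)^k}.\tag{4}$$
Comparing exponents, $v_w=0$ unless $w$ is a power of $p$, and
$$v_1=h_0+(-1)^k,\qquad v_{p^r}=h_r-h_{r-1}\quad(r\ge1).$$
By Theorem 0.3, $h_r=d(n,k)$ for large $r$. So there are exactly $d(n,k)+(-1)^k$ exterior generators. Equation (4) also shows that $H_k^{\rm ev}$ has Poincaré series $(1-T)^{(-1)^k}\prod_a(1-T^{w_a})^{-1}$, which gives the stated formula.

By Borel's theorem, $H_k^{\rm ev}$ is a tensor product of polynomial and truncated polynomial algebras. Its reduced quotient has Dieudonné module $D(H_k)$ modulo $F$-power torsion. The number of polynomial generators is therefore the length of $\operatorname{colim}_FD_{p^r}(H_k)$.

On $M(\Pi,i)$ we have $F^n=p^i$. So $F$ is nilpotent for $i>0$ and bijective for $i=0$. The quotient with $i=0$ occurs only when $k=2j+1$, and its length is that of $\mathcal O/\mathfrak m^{j+1}$, namely $\binom{n+j}{n}$. The same observation shows that a single power of $F$ kills all the $F$-power torsion, so the truncation heights are bounded. ∎

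## References

[1] S. T. Ahearn and N. J. Kuhn, Product and other fine structure in polynomial resolutions of mapping spaces, *Algebr. Geom. Topol.* **2** (2002).

[2] M. Behrens and C. Rezk, The Bousfield–Kuhn functor and topological André–Quillen cohomology, *Invent. Math.* **220** (2020).

[3] A. K. Bousfield, On $\lambda$-rings and the $K$-theory of infinite loop spaces, *K-Theory* **10** (1996).

[4] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. **304**, 1972.

[5] L. Brantner, J. Hahn and B. Knudsen, The Lubin–Tate theory of configuration spaces: I, arXiv:1908.11321.

[6] V. Buchstaber and A. Lazarev, Dieudonné modules and $p$-divisible groups associated with Morava $K$-theory of Eilenberg–Mac Lane spaces, *Algebr. Geom. Topol.* **7** (2007).

[7] R. Burklund, T. M. Schlank and A. Yuan, The chromatic Nullstellensatz, arXiv:2207.09929.

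[8] D. Eisenbud, Adic approximations of complexes, and multiplicities, *Nagoya Math. J.* **54** (1974).

[9] P. G. Goerss, Hopf rings, Dieudonné modules, and $E_*\Omega^2S^3$, *Contemp. Math.* **239** (1999).

[10] P. G. Goerss, J. Lannes and F. Morel, Hopf algebras, Witt vectors, and Brown–Gitler spectra, *Contemp. Math.* **146** (1993).

[11] M. J. Hopkins, N. J. Kuhn and D. C. Ravenel, Generalized group characters and complex oriented cohomology theories, *J. Amer. Math. Soc.* **13** (2000).

[12] T. Kashiwabara, Brown–Peterson cohomology of $\Omega^\infty\Sigma^\infty S^{2n}$, *Quart. J. Math.* **49** (1998).

[13] T. Kashiwabara, On Brown–Peterson cohomology of $QX$, *Ann. of Math.* **153** (2001).

[14] N. J. Kuhn, The McCord model for the tensor product of a space and a commutative ring spectrum, *Progr. Math.* **215** (2004).

[15] L. Langsetmo, The $K$-theory localization of loops on an odd sphere and applications, *Topology* **32** (1993).

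[16] C. Peskine and L. Szpiro, Dimension projective finie et cohomologie locale, *Publ. Math. IHÉS* **42** (1973).

[17] D. C. Ravenel, What we still don't know about loop spaces of spheres, *Contemp. Math.* **220** (1998).

[18] D. C. Ravenel and W. S. Wilson, The Morava $K$-theories of Eilenberg–Mac Lane spaces and the Conner–Floyd conjecture, *Amer. J. Math.* **102** (1980).

[19] C. Rezk, The congruence criterion for power operations in Morava $E$-theory, *Homology Homotopy Appl.* **11** (2009).

[20] C. Rezk, Rings of power operations for Morava $E$-theories are Koszul, arXiv:1204.4831.

[21] C. Rezk, The Witt filtration of Lubin–Tate deformation rings, arXiv:2603.12490.

[22] C. Schoeller, Étude de la catégorie des algèbres de Hopf commutatives connexes sur un corps, *Manuscripta Math.* **3** (1970).

[23] N. P. Strickland, Finite subgroups of formal groups, *J. Pure Appl. Algebra* **121** (1997).

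[24] N. P. Strickland, Morava $E$-theory of symmetric groups, *Topology* **37** (1998).

[25] N. P. Strickland, Products on $MU$-modules, *Trans. Amer. Math. Soc.* **351** (1999).

[26] D. Tamaki, The fiber of iterated Freudenthal suspension and Morava $K$-theory of $\Omega^kS^{2\ell+1}$, *Contemp. Math.* **293** (2002).

[27] C. T. C. Wall, Resolutions for extensions of groups, *Proc. Cambridge Philos. Soc.* **57** (1961).

[28] A. Yamaguchi, Morava $K$-theory of double loop spaces of spheres, *Math. Z.* **199** (1988).
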